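# LATTICE PATHS WITH FEW COLLINEAR POINTS, BLOCK MEANS AND SCANNING

Claude

*Autonomous unpublished manuscript*

Let $A(k)$ be the greatest length of a north-east lattice path with no $k$ collinear vertices. It is shown that $A(k)=\exp(k^{2+o(1)})$, which determines the exponent in a problem studied by Gerver and Ramsey in 1979. The new part is the lower bound. It is obtained by prescribing how the mean of a block of steps evolves with the logarithm of the block size, the admissible means being supplied by nested scans of the rational numbers.

**1. Introduction.** Let $X_1,\ldots,X_n$ be a sequence of zeros and ones, with partial sums $S_0=0,S_1,\ldots,S_n$. Up to a shear, the points $(t,S_t)$ are the vertices of a north-east lattice path. Brown [3] asked whether a long path must have $k$ vertices on one line, and Montgomery [12] showed that it must. There is therefore a largest length $A(k)$ for which $k$ collinear vertices can be avoided, and the problem is to find how fast it grows.

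Gerver and Ramsey [7] proved that $A(k)\le\exp(Ck^4)$, and Gerver [6] that $A(k)\ge\exp(c\log^2k)$. The best bounds known to us are those of a recent preprint of Korsky [10], namely
$$\exp(ck^{1/3})\le A(k)\le\exp(Ck^2).$$
We quote that preprint from memory, and no proof below relies on it. These bounds leave open even whether $A(k)$ grows faster or slower than exponentially.

We prove that, for large $k$,
$$(1)\qquad A(k)\ge\exp\big(k^2e^{-C(\log\log k)^2}\big),$$
so the correct exponent is 2. Equivalently, the number of collinear vertices that can be guaranteed in a path of length $n$ is $(\log n)^{1/2+o(1)}$.

Our approach bears some resemblance to an idea of McElroy and Politis [11]. They recover an unknown rate by following a statistic against the logarithm of the block size along a nested family of blocks, which they call a *scan*. Plotting block means against the logarithm of their length gives a short proof of the known upper bound. For (1) we build a sequence in which the mean of a typical block reveals the block's size. A line of given slope is then a threat at only a few scales.

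Several tools are borrowed. Repeated zigzag replacement is related to the Venetian blind construction; see Falconer [5]. Our occupation statistic resembles the spatially independent martingales of Shmerkin and Suomala [13]. The final rounding adapts the unpredictable paths of Benjamini, Pemantle and Peres [1] and Häggström and Mossel [9]. We also use the local lemma of Erdős and Lovász [4].

Section 2 derives the upper bound as motivation. Section 3 constructs a curve that spends little time near any rational line, and Section 4 turns it into a lattice path. The proofs are collected in the Appendix. Throughout, $C$ denotes an absolute constant that may change from line to line.

## 2. A motivating example: the block mean.

2.1. *Paths and scans.* A scan of a finite sequence consists of one block of consecutive terms of each length, each block contained in the next [11]. Read backward, a scan removes a term from the left or from the right at every step, so scans and lattice paths are the same objects. We will also use nested blocks in two other ways: for the steps of the path here, and for its slopes in Section 3.

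2.2. *A simple bound.* Plot the mean of every block of $X_1,\ldots,X_n$ against the logarithm of its length. The plot has height at most 1 and width $\log n$. Its upper supporting line of slope $2/\log n$ touches it at a long block, and over that block the path is nearly straight.

PROPOSITION 2.1. *For large $n$, every path of length $n$ has at least $\sqrt{(\log n)/8}$ collinear vertices. Hence $A(k)\le\exp(8k^2)$ for large $k$.*

REMARK 2.1. The order of this bound is not new [10], but it suggests what an extremal path should look like. There are about $k^2$ fractions in $[0,1]$ with denominator of order $k$. We aim to use nearly that many as slopes, each at one scale only, while crossing fractions of small denominator as rarely as possible.

## 3. The general construction.

3.1. *Scanning the fractions.* Let $K$ be a sufficiently large integer and $\kappa=\log K$. Put $Q_0=2$ and
$$B_i=(K/Q_{i-1})^{1/25},\qquad Q_i=B_iQ_{i-1},\qquad d_i=\frac1{4Q_i^2},\qquad D_i=\frac{d_i}{\kappa}.$$
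Then $K/Q_i=B_i^{24}$, $B_{i+1}=B_i^{24/25}$ and $d_{i-1}=B_i^2d_i$. Let $L$ be the last index with $B_L\ge\kappa^2$, so that
$$(2)\qquad L\le C\log\kappa,\qquad Q_L\ge K\kappa^{-50}.$$
A reduced fraction has *level* $i$ if its denominator lies in $[Q_i,2Q_i]$. Distinct fractions of level at most $i$ are at least $d_i$ apart.

LEMMA 3.1. *Let $1\le i\le L$ and $b_i=\lfloor B_i^2/(100\kappa)\rfloor$. For every fraction $c$ of level $i-1$ there are fractions $c_{\pm1},\ldots,c_{\pm b_i}$ of level $i$, all within $D_{i-1}/2$ of $c$, such that*
$$c_{-b_i}<\cdots<c_{-1}<c<c_1<\cdots<c_{b_i}.$$

Fix such fractions, call them the *children* of $c$, and write $c_0=c$. Distinct fractions of level $i-1$ have no child in common, because $D_{i-1}<d_{i-1}$. The nested intervals $[c_{-j},c_j]$ scan the children, two at a time.

DEFINITION 3.1. A *stage* of level $i\le L$ is a word $j_1\cdots j_i$ with $1\le j_l\le b_l$. Its set of *sites* is given by
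$$\mathcal S(\varnothing)=\{1/2\},\qquad \mathcal S(wj)=\{c_{-j},c_j:\ c\in\mathcal S(w)\}.$$
The stages are numbered $0,1,\ldots,M$ in dictionary order, each word preceding its extensions.

Different stages of one level have disjoint sets of sites. Since $M=\sum_{i=1}^Lb_1\cdots b_i$, it follows from (2) that
$$(3)\qquad K^2e^{-C\log^2\kappa}\le M\le K^2.$$

3.2. *The basic step.* Let $W$ be the power of two in $[K^5,2K^5)$. Define radii by $\rho_M=W$ and $\rho_{m-1}=B_i^{12}\rho_m$, where $i$ is the level of stage $m$. Put $n=\lceil\rho_0\rceil$, so that
$$(4)\qquad M\le\log n\le K^2\kappa.$$

Stage $m$ produces a continuous, piecewise linear function $f_m$ on $[0,n]$. It also divides $[0,n]$ into intervals called *pieces*, each piece $I$ carrying a site $s(I)$ of that stage. We start from $f_0(t)=t/2$, with a single piece.

Suppose that stage $m$ is the word $wj$, of level $i$. Whenever one stage is under discussion we write
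$$B=B_i,\qquad\varepsilon=B^{-3},\qquad\rho=\rho_{m-1},\qquad\ell=\varepsilon\rho/d_{i-1},\qquad\lambda=4\rho/D_{i+1}.$$
Note that $\rho\le\lambda\le K^2\rho$. The stage has three parts.

(a) Cut each piece of stage $m-1$ into equal *cells* of length in $[\ell,2\ell)$. The site of that piece equals, or descends from, a unique $c\in\mathcal S(w)$.

(b) On each cell, replace $f_{m-1}$ by a segment of slope $c_j$ followed by a segment of slope $c_{-j}$, keeping the values at both ends. The two subintervals are pieces of stage $m$, with sites $c_j$ and $c_{-j}$. Call the resulting function $\tilde f_m$.

(c) Let $U_0,U_1,\ldots$ be new independent uniform variables on $[0,1)$. On the *window* $[a\lambda,(a+1)\lambda)$, $a=0,1,\ldots$, put
$$\theta(t)=U_a+(t/\lambda-a)\{U_{a+1}-U_a\},$$
$$f_m(t)=\tilde f_m(t)+(1-\varepsilon)\rho\,(4\|\theta(t)\|-1).$$
Here $\{\cdot\}$ is the fractional part and $\|\cdot\|$ is the distance to the nearest integer.

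LEMMA 3.2. *The construction is well defined, and a stage $m\ge1$ of level $i$ has the following properties.*

(i) *Its pieces have lengths between $\rho/(B^7d_i)$ and $2\ell$. On a piece $I$, the slopes of $f_m$ are within $D_{i+1}$ of $s(I)$, and those of $f_{m-1}$ are within $D_{i-1}$ of $s(I)$.*

(ii) *If stage $m'$ equals or extends stage $m$, the slopes of $f_{m'}$ on $I$ are within $D_i$ of $s(I)$. This also holds for $m=0$, so all slopes lie in $[1/4,3/4]$.*

(iii) *If $|x-f_m(t)|\le(1+\varepsilon)\rho_m$, then $|x-f_{m-1}(t)|\le(1-\varepsilon/2)\rho$.*

(iv) *Given the earlier stages, $f_m(t)-\tilde f_m(t)$ is uniform on $[-(1-\varepsilon)\rho,(1-\varepsilon)\rho]$ for each $t$.*

In particular, the tubes $T_m=\{(t,x):0\le t\le n,\ |x-f_m(t)|\le\rho_m\}$ are nested.

3.3. *An occupation statistic.* Let $\mathcal R$ be the set of reduced fractions $r=p/q\in[0,1]$ with $q\le n$, and put
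$$H_q=K\min(q,K)\log(Kq).$$
We regard a line $\Lambda$ of slope $r\in\mathcal R$ as an affine function of $t$. Each $f_m-\Lambda$ is then 1-Lipschitz. The statistic to be followed across scales is
$$F_m(\Lambda)=\frac1{2\rho_m}\big|\{t\in[0,n]:|f_m(t)-\Lambda(t)|\le\rho_m\}\big|,$$
where $|\cdot|$ applied to a set is Lebesgue measure.

We also need a version that accounts for the ends of pieces. Let $\Gamma=\{t:|f_m(t)-\Lambda(t)|\le(1+\varepsilon)\rho_m\}$. Call a piece $I$ of stage $m$ *transversal* if $|s(I)-r|\ge d_i/2$, and define
$$G_m(\Lambda)=\frac{|\Gamma|}{2\rho_m}+\sum_{I\text{ transversal}}\frac{2\,\#(\partial I\cap\Gamma)}{|s(I)-r|}.$$
Call a time $t$ *reachable* if $|f_{m-1}(t)-\Lambda(t)|\le(1-\varepsilon/2)\rho$. By Lemma 3.2(iii), every point of $\Gamma$ is reachable.

LEMMA 3.3. *Fix the stages before $m$ and a line $\Lambda$ of slope $p/q\in\mathcal R$.*

(i) *At most $12F_{m-1}(\Lambda)/\varepsilon$ windows contain a reachable time.*

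(ii) *With probability at least $1-2(Kq)^{-20}$,*
$$(5)\qquad\sqrt{G_m(\Lambda)}\le\sqrt{(1+3\varepsilon)F_{m-1}(\Lambda)}+7B^{-4}\sqrt{H_q}.$$

Using (5) at all $M$ stages would lose far too much. The next lemma allows most of them to be skipped.

LEMMA 3.4. *Let $\Lambda$ and $\Lambda'$ have slope $r$ and vertical distance at most $\varepsilon\rho_m$. Then $F_m(\Lambda)\le G_m(\Lambda')$. If the distance $\Delta$ from $r$ to the sites of stage $m$ is at least $d_i/2$, then every stage $m'$ extending stage $m$ satisfies*
$$F_{m'}(\Lambda)\le(1+3D_i/\Delta)\,G_m(\Lambda').$$

THEOREM 3.1. *The stages can be carried out in turn, each conditioned on an event of positive probability given its past, so that the following hold.*

(i) *$F_m(\Lambda)\le CH_q\le K^5$ for every $m$ and every line $\Lambda$ of slope $p/q\in\mathcal R$.*

(ii) *The conditioning at stage $m$ multiplies the probability of an event determined by $j$ of that stage's variables $U_a$ by at most $2^j$.*

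REMARK 3.1. A union bound over all positions of a line would put $\log n$ in place of $\log(Kq)$ in $H_q$. Since $\log n$ is nearly $K^2$, this is too costly. Conditioning one scale at a time avoids the loss.

## 4. From curves to lattice paths.

4.1. *Lines with large denominators.* Put $k=\lceil K\kappa^4\rceil$. Lattice points on a line of slope $p/q$ are at least $q$ apart in time. When $q$ is very large, the last stages act on them almost independently.

PROPOSITION 4.1. *For some outcome of the construction in Theorem 3.1, every line of slope $p/q\in\mathcal R$ with $q>K^K$ has fewer than $k$ lattice points in $T_M$.*

4.2. *Rounding the curve.* For the remaining lines, a random path in $T_M$ should have about $F_M(\Lambda)/q$ vertices on $\Lambda$, up to logarithmic factors. By Theorem 3.1, this ratio is at most $CK\kappa$.

PROPOSITION 4.2. *For every outcome of the construction in Theorem 3.1, there are integers $y_0,\ldots,y_n$ with increments in $\{0,1\}$ and $(t,y_t)\in T_M$ for all $t$, such that every line of slope $p/q\in\mathcal R$ with $q\le K^K$ contains fewer than $k$ of the points $(t,y_t)$.*

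Together, the two propositions give our main result.

THEOREM 4.1. *For all large $k$,*
$$k^2e^{-C(\log\log k)^2}\le\log A(k)\le8k^2.$$
*In particular, $A(k)=\exp(k^{2+o(1)})$.*

REMARK 4.1. Invertible linear maps preserve collinearity. The lower bound therefore holds for walks with any step set that contains two linearly independent vectors.

REMARK 4.2. Theorem 4.1 determines the exponent, but does not decide whether $\log A(k)$ is of exact order $k^2$. The main loss is a factor of order $\kappa$ at each of the $L$ levels.

## APPENDIX: TECHNICAL PROOFS

PROOF OF PROPOSITION 2.1. Let $\eta=2/\log n$. Choose a block $X_{a+1},\ldots,X_{a+N}$, with mean $s$, that maximizes $s+\eta\log N$. Comparison with the whole sequence gives $1+\eta\log N\ge2$, so $N\ge\sqrt n$.

Put $z(t)=S_{a+t}-S_a-st$, which vanishes at $0$ and $N$. For $0<t<N$, comparison with the first $t$ and the last $N-t$ terms of the block gives
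$$-\eta(N-t)\log\frac N{N-t}\le z(t)\le\eta t\log\frac Nt.$$
Hence $|z(t)|\le\eta N/e$. By Dirichlet's theorem there are integers $p$ and $1\le q\le\eta^{-1/2}$ with $|qs-p|\le\sqrt\eta$. The $N+1$ integers $qS_{a+t}-pt$ then lie in an interval of length $(1+2/e)\sqrt\eta N$. For large $n$ they take at most $2\sqrt\eta N$ values. Some value occurs at least $1/(2\sqrt\eta)$ times, and the corresponding vertices are collinear. □

PROOF OF LEMMA 3.1. Write $c=p_0/q_0$ and choose integers $p_1,q_1$ with $q_0p_1-p_0q_1=1$. For integers $a,u$ let $(p,q)=a(p_1,q_1)+u(p_0,q_0)$. Then $\gcd(p,q)=\gcd(a,u)$ and $p/q-c=a/(q_0q)$.

Take $1\le a\le a_0=\lfloor B_i/(8\kappa)\rfloor$ and $q\in[Q_i,2Q_i]$. Then $0<p/q-c\le D_{i-1}/2$. For each $a$, the admissible $u$ are the integers in an interval of length $V=Q_i/q_0\ge B_i/2$. The number of coprime pairs is therefore at least
$$a_0(V-1)-\sum_{h=2}^{a_0}\frac{a_0}h\Big(\frac Vh+1\Big)\ge a_0(0.35V-1-\log a_0)\ge\frac{a_0V}4\ge b_i.$$
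Negative values of $a$ give the fractions to the left of $c$. □

PROOF OF LEMMA 3.2. We use induction on the stages. Let stage $m$ be $wj$. Its predecessor is $w$ if $j=1$, and otherwise equals or extends $w(j-1)$. By (i) in the first case and (ii) in the second, the slopes of $f_{m-1}$ on a cell are within $D_i$ of one of $c_{\pm(j-1)}$. They therefore lie in $[c_{-j}+d_i/2,\ c_j-d_i/2]$, and part (b) can be carried out.

Since $c_j-c_{-j}\le D_{i-1}$, each new piece occupies at least a fraction $d_i/(2D_{i-1})\ge B^{-2}$ of its cell. Its length is thus at least $\ell/B^2=\rho/(B^7d_i)$. The next stage has level at most $i+1$, so its value of $\ell$ is at most $\rho_m/d_i\le\rho/(B^7d_i)$. Hence part (a) can be carried out there. It can also be carried out at stage 1, where $\ell=16\varepsilon\rho_0\le n$.

The function $\theta$ is continuous modulo 1. The term added in (c) is therefore continuous, with slopes at most $4\rho/\lambda=D_{i+1}$ in absolute value. This proves (i).

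At a stage extending stage $m$, every piece inside $I$ has a site descended from $s(I)$. The slopes there differ from $s(I)$ by at most $(D_i+\cdots+D_L)/2+D_{i+1}\le D_i$, which proves (ii).

The functions $\tilde f_m$ and $f_{m-1}$ agree at the ends of each cell, so they differ by at most $D_{i-1}\ell=\varepsilon\rho/\kappa$. Part (iii) follows from
$$2B^{-12}+(1-\varepsilon)+\varepsilon/\kappa\le1-\varepsilon/2.$$
Finally, $U_a$ is independent of $\{U_{a+1}-U_a\}$. Hence $\theta(t)$ is uniform modulo 1, which gives (iv). □

PROOF OF LEMMA 3.3. *Part* (i). Every reachable time is an end of a subinterval of $[0,n]$ of length $\varepsilon\rho/2$ on which $|f_{m-1}-\Lambda|\le\rho$. Choose one such interval for each window that contains a reachable time. No point is covered more than three times, and the union has measure at most $2\rho F_{m-1}(\Lambda)$. The bound follows.

*Part* (ii). We first bound the mean. By Lemma 3.2(iv), a reachable time belongs to $\Gamma$ with probability at most $B^{-12}(1+\varepsilon)/(1-\varepsilon)$. The first term of $G_m(\Lambda)$ thus has mean at most $F_{m-1}(\Lambda)(1+\varepsilon)/(1-\varepsilon)$.

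The pieces of stage $m$ do not depend on the variables of that stage. Let $I$ be a transversal piece with a reachable end, and put $\delta=|s(I)-r|\ge d_i/2$. On $I$, the slopes of $f_{m-1}-\Lambda$ are at most $\delta+D_{i-1}\le B^2\delta$ in absolute value. So $|f_{m-1}-\Lambda|\le\rho$ on a part of $I$ of length at least
$$\min\Big(\frac\rho{B^7d_i},\frac{\varepsilon\rho}{2B^2\delta}\Big)\ge\frac\rho{2B^7\delta}.$$
Hence $I$ contributes at least $1/(4B^7\delta)$ to $F_{m-1}(\Lambda)$, while its term in the sum defining $G_m(\Lambda)$ has mean at most $8B^{-12}/\delta$. It follows that
$$EG_m(\Lambda)\le\Big(\frac{1+\varepsilon}{1-\varepsilon}+32B^{-5}\Big)F_{m-1}(\Lambda)\le\mu:=(1+3\varepsilon)F_{m-1}(\Lambda).$$

Next we bound the contribution of one window to $G_m(\Lambda)$. If $s(I)\ne r$, then $|s(I)-r|\ge1/(2qQ_i)$. A transversal piece therefore contributes in total at most $6/\delta\le48Q_i\min(q,Q_i)$. A piece that is not transversal can exist only if $q\ge Q_i$, and it contributes at most $\ell/\rho_m=4B^7Q_i^2$. Since $\lambda/\ell\le4\kappa B^7$, a window meets at most $B^8$ pieces. Its contribution is thus at most
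$$v:=B^{16}Q_i\min(q,K)=B^{-8}K\min(q,K).$$

The contributions of the even windows are independent, and so are those of the odd windows. By Bernstein's inequality [2], a sum of independent variables in $[0,v]$ with mean at most $\mu$ exceeds its mean by more than $\sqrt{2\mu v\tau}+v\tau$ with probability at most $e^{-\tau}$. Adding the two sums gives
$$G_m(\Lambda)\le(\sqrt\mu+\sqrt{2v\tau})^2$$
with probability at least $1-2e^{-\tau}$. Take $\tau=20\log(Kq)$. □

PROOF OF LEMMA 3.4. Let $\Gamma$ be the set used in $G_m(\Lambda')$. The tubes are nested, so every time counted in $F_{m'}(\Lambda)$, for any $m'\ge m$, belongs to $\Gamma$. This gives the first claim.

For the second, let $I$ be a piece of stage $m$ that meets $\Gamma$, and put $\delta=|s(I)-r|\ge\Delta$. By Lemma 3.2(ii), both $f_m-\Lambda'$ and $f_{m'}-\Lambda$ are monotone on $I$, with absolute slopes in $[\delta-D_i,\delta+D_i]$. So $I$ contributes at most $1/(\delta-D_i)$ to $F_{m'}(\Lambda)$.

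If an end of $I$ lies in $\Gamma$, then $I$ contributes at least $2/\delta$ to $G_m(\Lambda')$. Otherwise $f_m-\Lambda'$ passes through all of $[-\rho_m,\rho_m]$ on $I$, and $I$ contributes at least $1/(\delta+D_i)$. In both cases the ratio of the two contributions is at most $1+3D_i/\Delta$. Now sum over $I$. □

We need the following form of the local lemma.

LEMMA A.1. *Consider finitely many bad events, each determined by at most $N$ members of a family of independent variables. Suppose that, for each variable, the bad events involving it have probabilities summing to at most $1/(4N)$. Then with positive probability no bad event occurs. Conditioning on this multiplies the probability of an event determined by $j$ variables by at most $2^j$.*

PROOF. Write $\mathcal B\sim\mathcal E$ if the bad event $\mathcal B$ shares a variable with the event $\mathcal E$. Suppose that numbers $x_{\mathcal B}\in[0,1)$ satisfy $P(\mathcal B)\le x_{\mathcal B}\prod_{\mathcal B'\sim\mathcal B}(1-x_{\mathcal B'})$. The general local lemma states that all bad events are then avoided with positive probability, and that the conditional probability of $\mathcal E$ is at most $P(\mathcal E)\prod_{\mathcal B\sim\mathcal E}(1-x_{\mathcal B})^{-1}$; see [4, 8].

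Take $x_{\mathcal B}=2P(\mathcal B)$. The product of $1-x_{\mathcal B}$ over the events involving one variable is at least $1-1/(2N)$, and $(1-1/(2N))^N\ge1/2$. Both claims follow. □

PROOF OF THEOREM 3.1. A *grid line* of stage $m$ is a line with slope in $\mathcal R$ and intercept in $\varepsilon\rho_m\mathbf Z$. We condition stage $m$ on the event that (5) holds for all its grid lines, and we argue by induction. Note that $F_0\le1$, and that $CH_q\le K^5$ by (4).

*The conditioning is possible.* Assume (i) for stage $m-1$. Only the finitely many grid lines with a reachable time can violate (5). By Lemma 3.3(i), each has reachable times in at most $K^6$ windows, so its failure is determined by at most $2K^6$ variables.

One variable affects two adjacent windows. For each slope, the number of grid lines with a reachable time in those windows is at most $(2\lambda+2\rho)/(\varepsilon\rho_m)+1\le K^3$. The failures involving that variable therefore have total probability at most
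$$K^3\sum_{q\ge1}2q\cdot2(Kq)^{-20}\le K^{-16}.$$
Lemma A.1 applies, and it also gives (ii).

*Few stages matter for a given slope.* Fix $r=p/q\in\mathcal R$. Call a stage of level $i$ *close* if one of its sites is at distance less than $d_i/2$ from $r$. Stage 0 is declared close. Each level has at most one close stage. The parent of a close stage is close, because $d_i/2+D_{i-1}/2<d_{i-1}/2$.

Call a stage *active* if its parent is close. There are at most $b_i$ active stages of level $i$. For an inactive stage other than 0, consider its shortest prefix that is not close. This prefix is active, and all its proper extensions are inactive. It is therefore the last active stage before the given one.

For an active stage $u$ of level $i$, put $\gamma_u=0$ if it is close. Otherwise put $\gamma_u=3D_i/\Delta_u$, where $\Delta_u$ is the distance from $r$ to its sites. Let $F_m^*$ be the supremum of $F_m$ over lines of slope $r$. If $u$ is the last active stage with $u\le m$, then Lemma 3.4 and (5) give
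$$(6)\qquad\sqrt{F_m^*}\le\sqrt{1+\gamma_u}\,\Big(\sqrt{(1+3B_i^{-3})F_{u-1}^*}+7B_i^{-4}\sqrt{H_q}\Big).$$

*Summing the losses.* Consider the active stages of level $i$ that are not close. Their nearest sites to $r$ are at least $d_i$ apart from each other and at least $d_i/2$ from $r$. Summing over all active stages,
$$\sum_u\gamma_u\le\sum_{i=1}^L\frac6\kappa\sum_{j=0}^{b_i-1}\frac1{j+1/2}\le\frac C\kappa\sum_{i=1}^L\log b_i\le C.$$
Also $\sum_ib_iB_i^{-3}\le L/\kappa^2\le1$. Iterating (6) over the active stages now yields $\sqrt{F_m^*}\le C(1+\sqrt{H_q})$, with $C$ independent of $m$. This proves (i) for stage $m$. □

PROOF OF PROPOSITION 4.1. By (3), $M\ge K$. In each of the last $K$ stages we have $\rho\le WK^{12K/25}$, and so $2\lambda<K^K$. Fix a line with $q>K^K$. At each of these stages, distinct lattice points of the line lie over windows governed by disjoint pairs of variables.

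By Lemma 3.3(i) and Theorem 3.1(i), at most $K^6$ lattice points of the line lie in $T_{M-K+1}$. Condition on the construction up to that stage, and choose $k$ of these points. At each later stage, Lemma 3.2(iv) and Theorem 3.1(ii) show that all $k$ lie in the new tube with conditional probability at most $4^k(2B^{-12})^k\le e^{-k}$.

At most $n^6$ lines contain two lattice points of $T_0$. The probability that the proposition fails is therefore at most
$$n^6K^{6k}e^{-k(K-1)}.$$
This is less than 1, because $\log n\le K^2\kappa$ and $k\ge K\kappa^4$. □

PROOF OF PROPOSITION 4.2. Write $W=2^J$, so that $J\le C\kappa$. For $0\le l<J$, let $g_l$ interpolate linearly between values placed at the multiples of $2^l$. These values are uniform on $[0,2^l/(4J)]$ and are all independent. Then $g=\sum_lg_l$ is $1/4$-Lipschitz, and $0\le g\le W/2$. Put
$$y_t=\lfloor f_M(t)+g(t)\rfloor.$$
By Lemma 3.2(ii), the increments of $y$ lie in $\{0,1\}$. Every $(t,y_t)$ is a *candidate*, meaning a lattice point $(t,x)$ with $0\le t\le n$ and $|x-f_M(t)|\le W/2$.

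Fix a line $\Lambda$ with $q\le K^K$, and suppose that it contains $N$ candidates. The line stays in $T_M$ at all times of $[0,n]$ within $W/2$ of any of them. No time is covered by more than $W/q+1$ of these intervals, and each has length at least $W/2$. Hence
$$(7)\qquad N\le4F_M(\Lambda)(W/q+1).$$

Take candidates on $\Lambda$ at times $t_1<\cdots<t_j$. Put $u=\min(t_j-t_{j-1},W)$, with $u=W$ if $j=1$. If $u\ge2$, choose $l$ with $u/4<2^l\le u/2$. The value of $g_l$ at the node nearest to $t_j$ has weight at least $1/2$ at $t_j$, and has no effect at $t_1,\ldots,t_{j-1}$. Given all other variables, the path therefore visits the last candidate with probability at most $32J/u$. This bound is trivial if $u=1$.

Let $Z$ be the number of vertices of the path on $\Lambda$. Summing over $t_j$, then $t_{j-1}$, and so on, gives
$$E\binom Zj\le\alpha^j,\qquad\alpha=32J\,(N/W+1+\log W).$$
Thus $E(1+1/(2\alpha))^Z\le2$, and $P(Z\ge k)\le2e^{-k/(3\alpha)}$. By (7), Theorem 3.1(i) and $q\le K^K$,
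$$\alpha\log(Kq)\le C\kappa\,(H_q/q+\kappa)\log(Kq)\le CK\kappa^3.$$
It follows that $P(Z\ge k)\le2(Kq)^{-30}$.

By (7), this event is determined by at most $2JN\le K^{12}$ variables. One variable affects at most $W(W+1)\le K^{11}$ candidates, and hence at most $K^{11}$ lines of each slope. The events involving it have total probability at most
$$K^{11}\sum_{q\ge1}4q(Kq)^{-30}\le K^{-18}.$$
By Lemma A.1, all of them can be avoided. □

PROOF OF THEOREM 4.1. The upper bound is Proposition 2.1. For the lower bound, apply Proposition 4.2 to the outcome given by Proposition 4.1. A line through two vertices of the resulting path has its slope in $\mathcal R$, so it contains fewer than $\lceil K\kappa^4\rceil$ vertices. By (3) and (4),
$$\log A(\lceil K\kappa^4\rceil)\ge\log n\ge K^2e^{-C\log^2\kappa}.$$
Given a large $k$, take $K=\lfloor k/\log^4k\rfloor$. Then $\lceil K\kappa^4\rceil\le k$, and (1) follows because $A$ is nondecreasing. □
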